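# The cup-length bound for closed 1-forms: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Farber's *Lusternik–Schnirelman theory for closed 1-forms* asserts that the zero set $S$ of a closed 1-form in a class $\xi$ satisfies $\operatorname{cat}S\ge\operatorname{cl}(\xi)-1$. This is false as stated, as Farber later observed, and we give an explicit counterexample in dimension three. We then prove the same inequality, with the original cup-length and for arbitrary zero sets, whenever some gradient-like vector field has no homoclinic cycle. The proof applies the ultrametric inequality to the simplicial formula for a cup product and finishes with a compactness argument.

## 1. Introduction

### The original statement

Let $X$ be a closed smooth manifold. Let $\omega$ be a smooth closed 1-form with integral class $\xi$ and zero set $S$. For $a\in\mathbb C^*$, let $E_a$ be the flat line bundle with monodromy $a^{\langle\xi,\gamma\rangle}$ along a loop $\gamma$. A *Dirichlet unit* is an algebraic integer whose inverse is also an algebraic integer.

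The cup-length $\operatorname{cl}(\xi)$ is the largest $k$ for which there is a product
$$
u_1\cup\dots\cup u_k\ne0,\qquad u_j\in H^{d_j}(X;E_{a_j}),\quad d_j>0, \tag{1}
$$
in which at least two of the $a_j$ are not Dirichlet units. It is $0$ if there is no such product. Let $\operatorname{cat}S$ be the least number of closed sets, each null-homotopic in $S$, that cover $S$. Theorem 1 of [1] asserts that, without further hypotheses,
$$
\operatorname{cat}S\ \ge\ \operatorname{cl}(\xi)-1. \tag{2}
$$

**This assertion is false, so it cannot be proved as stated.** We prove (2) under one additional hypothesis and show that the hypothesis cannot be dropped.

Call a smooth vector field $V$ *gradient-like* if it vanishes on $S$ and $\omega(V)>0$ off $S$. For connected components $P,Q$ of $S$, write $P\to Q$ if some orbit in $X\setminus S$ approaches $P$ as $t\to-\infty$ and approaches $Q$ as $t\to+\infty$. A *homoclinic cycle* is a chain $P_1\to\dots\to P_n\to P_1$ with $n\ge1$. For finite $S$ this is the usual notion.

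### Previously known results

Farber [2, Theorem 2.1] proved that every nonzero integral class on a closed connected manifold contains a closed 1-form with at most one zero, and he withdrew (2). Two kinds of corrected statement followed.

* **Dirichlet units, with a stronger dynamical hypothesis.** Farber's replacement for (2) is in [3]. It assumes that there are finitely many zeros and that they are isolated in the chain recurrent set of the flow. This in particular excludes homoclinic cycles. The number of zeros is then at least an invariant $\operatorname{Cat}(X,\xi)$. That invariant is at least $k-1$ if there is a product (1) with two non-unit factors and the other factors untwisted.

* **No homoclinic cycles, with generic bundles.** If a gradient-like field has no homoclinic cycle, the number of zeros is at least a possibly smaller invariant $\operatorname{cat}(X,\xi)$ [2, Theorem 4.1]. Latschev [6] extended this to non-isolated zero sets. Farber [2] and Farber–Schütz [4] bounded $\operatorname{cat}(X,\xi)$ from below by cup products, under genericity or transcendence conditions on the bundles. Bounds involving algebraic integers for another invariant, $\operatorname{cat}^1(X,\xi)$, are in [5].

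### Results

**Theorem A.** *Suppose there is a nonzero product (1) in which at least one $a_j$ is not a Dirichlet unit. If $\omega$ has a gradient-like vector field with no homoclinic cycle, then $\operatorname{cat}S\ge k-1$. In particular, (2) holds for such $\omega$, and $\omega$ has at least $\operatorname{cl}(\xi)-1$ zeros.*

**Theorem B.** *Let $\Sigma$ be the closed orientable surface of genus two.*

1. *On $\Sigma\times S^1$ there is a closed 1-form with exactly one zero whose class $\xi$ is integral and has $\operatorname{cl}(\xi)=3$. Thus (2) is false in general.*
2. *For every $m\ge0$ there is a form on $\Sigma\times\mathbb{CP}^m$ that satisfies the hypotheses of Theorem A and has exactly $\operatorname{cl}(\xi)-1=m+1$ zeros. Thus Theorem A is sharp.*

One can also say exactly when the original assertion survives. For connected $X$ and $\xi\neq0$, inequality (2) holds for all forms in $\xi$ if and only if $\operatorname{cl}(\xi)\le2$. Indeed, in that range (2) says at most that $S\ne\emptyset$, which follows from Theorem A because a field without zeros has no homoclinic cycle. For $\operatorname{cl}(\xi)\ge3$, the inequality fails by [2, Theorem 2.1].

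Section 4 extends the corrected inequality to real classes, and so also repairs Theorem 3 of [1].

### What is new

Theorem A combines the full cup-length of [1], arbitrary zero sets, and the weaker of the two dynamical hypotheses above. To my knowledge this combination has not been proved before. The failure of (2) is Farber's discovery; Theorem B(1) supplies a self-contained example.

The main contribution is the proof of Theorem A. The earlier arguments pass through an auxiliary category invariant. They build open covers from flow-convex neighbourhoods, and they determine which homology classes of a covering space can be moved to infinity. None of these steps is needed here. Apart from textbook topology, we use only the existence and extension of non-archimedean absolute values.

Several ideas are borrowed. Imposing cohomological conditions on an orbit at widely separated times, and letting the orbit break, comes from the cup-length estimates of Hofer [8] and Floer [9]; see also [10]. Valuations are a known tool in Bieri–Neumann–Strebel and Novikov theory [11, 12]. The counterexample merges critical points lying on one level, following Takens [7] and Farber [2].

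## 2. Proof of Theorem A

Let $\phi_t$ be the flow of the given field $V$. The *energy* of an orbit segment is the integral of $\omega$ along it. It is nonnegative.

### Step 1. Order the factors

Let $a$ be one of the $a_j$ that is not a Dirichlet unit. Then $\mathbb Q(a)$ has a non-archimedean absolute value with $|a|\ne1$. If $a$ is transcendental, take the $a$-adic one. If $a$ is algebraic, take the $\mathfrak p$-adic one for a prime $\mathfrak p$ occurring in the fractional ideal $(a)$.

Extend this absolute value to $\mathbb C$, first by the Gauss norm on a transcendence basis and then to the algebraic closure [13, Ch. XII]. **Throughout this section, $|\cdot|$ denotes this absolute value.** It satisfies $|x+y|\le\max(|x|,|y|)$.

Replacing $(\omega,V,a_1,\dots,a_k)$ by $(-\omega,-V,a_1^{-1},\dots,a_k^{-1})$ preserves $S$, the bundles, and the absence of cycles. So we may assume $|a_1\cdots a_k|\le1$. Reorder the factors of (1) so that $|a_1|\ge\dots\ge|a_k|$. These numbers are not all $1$, so $|a_k|<1$. It follows that
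$$
|a_ja_{j+1}\cdots a_k|<1\qquad(2\le j\le k). \tag{3}
$$
Indeed, if $|a_j|\le1$, the left side is at most $|a_k|$. If $|a_j|>1$, it is at most $|a_1\cdots a_{j-1}|^{-1}<1$.

### Step 2. A nonzero product gives long orbits of bounded energy

**Lemma 1.** *Let $m\ge1$, and let $w_i\in H^*(X;E_{b_i})$, $0\le i\le m$, be homogeneous classes with $w_0\cup\dots\cup w_m\ne0$. Suppose that*
$$q:=\max_{1\le i\le m}|b_i\cdots b_m|<1,$$
*and that each $w_i$ vanishes on a neighbourhood of a compact set $N_i$, possibly empty. Then there is a constant $B$ such that, for every $T>0$, some orbit segment $\gamma:[0,mT]\to X$ has energy at most $B$ and satisfies $\gamma(iT)\notin N_i$ for all $i$.*

*Proof.* Write $\omega=g^*d\theta$ with $g:X\to\mathbb R/\mathbb Z$. Pulling back $\mathbb R\to\mathbb R/\mathbb Z$ gives a covering $\tilde X\to X$, a deck transformation $\tau$, and a primitive $f:\tilde X\to\mathbb R$ of $\omega$ with $f\circ\tau=f+1$. Lift the flow to $\tilde X$.

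Cochains with coefficients in $E_b$ are the cochains $c$ on $\tilde X$ with $c(\tau\sigma)=b\,c(\sigma)$. They form the dual of the complex $C_*(\tilde X;\mathbb C)/(\tau-b)$.

*Choices independent of $T$.* Take a triangulation $K$ of $X$ so fine that, for each $i$, the class $w_i$ vanishes on the union of the closed simplices meeting $N_i$. Represent $w_i$ by a simplicial cocycle $c_i$ that is zero over this subcomplex.

There is a constant $C$ with the following property. If $\Delta$ is a closed simplex of $\tilde X$, $\rho$ is a face of $\Delta$, and $y\in\Delta$, then
$$
|c_i(\rho)|\le C\,|b_i|^{f(y)},\qquad\text{and}\qquad c_i(\rho)=0\ \text{ if $y$ lies over $N_i$}. \tag{4}
$$
The bound holds because $|c_i(\rho)|\,|b_i|^{-f(y)}$ is invariant under $\tau$ and $K$ is finite.

Since the product is nonzero, there is a finite simplicial chain $z$ in $\tilde X$ that is a cycle modulo $\tau-b_0\cdots b_m$ and satisfies $\langle w_0\cup\dots\cup w_m,z\rangle=1$.

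*The estimate.* Fix $T$. Choose a subdivision $K'$ of $K$ on which every $\phi_{iT}$ has a simplicial approximation $\psi_i:K'\to K$. Thus $\psi_i(x)$ lies in the smallest closed simplex of $K$ containing $\phi_{iT}(x)$.

The flow, followed by the straight-line homotopy, joins the identity to $\psi_i$. Lifting this homotopy gives a lift of $\psi_i$ that is $\tau$-equivariantly homotopic to the identity. Hence $\psi_i^*c_i$ represents $w_i$.

Let $\sum z'_\sigma\sigma$ be the subdivision of $z$. Its nonzero coefficients are, up to sign, coefficients of $z$. Order the vertices of $K'$. The Alexander–Whitney formula gives
$$
1=\sum_\sigma z'_\sigma\prod_{i=0}^m c_i(\psi_i\sigma_i),
$$
where $\sigma_0,\dots,\sigma_m$ are the consecutive faces of $\sigma$ of the appropriate dimensions. However many terms there are, the ultrametric inequality shows that one of them has absolute value at least $1$.

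Take $x_0$ in the interior of the corresponding simplex $\sigma$, and put $x_i=\phi_{iT}(x_0)$. Then $\psi_i\sigma$ is a face of the smallest closed simplex containing $x_i$, and hence so is $\psi_i\sigma_i$. By (4), $x_i$ does not lie over $N_i$, and
$$
\begin{aligned}
1&\le C'\prod_{i=0}^m|b_i|^{f(x_i)}\\
&=C'\,|b_0\cdots b_m|^{f(x_0)}\prod_{i=1}^m|b_i\cdots b_m|^{f(x_i)-f(x_{i-1})}\\
&\le C''\,q^{\,f(x_m)-f(x_0)}.
\end{aligned}
$$
The last line uses $f(x_i)\ge f(x_{i-1})$ and the fact that $x_0$ lies in the compact support of $z$. The constants $C'$ and $C''$ do not depend on $T$.

The projected orbit of $x_0$ therefore has energy $f(x_m)-f(x_0)\le\log C''/\log(1/q)$ on $[0,mT]$. ∎

### Step 3. Without cycles, such orbits do not exist

**Lemma 2.** *Suppose $S$ has finitely many components $S_1,\dots,S_r$, where $r\ge0$, numbered so that $S_i\to S_j$ implies $i<j$. Let $N_1,\dots,N_r$ be disjoint compact neighbourhoods of them, and let $B\ge0$. If $T$ is large enough, every orbit segment $\gamma:[0,(r+1)T]\to X$ of energy at most $B$ satisfies $\gamma(iT)\in N_i$ for some $1\le i\le r$.*

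*Proof.* Suppose there are counterexamples $\gamma_T$ for a sequence $T\to\infty$. Let $Y$ be the closure of $X\setminus\bigcup N_i$. It is compact and disjoint from $S$. So there is $\varepsilon>0$ such that every orbit segment of duration $1$ starting in $Y$ has energy at least $\varepsilon$.

Among the times at which $\gamma_T$ lies in $Y$, choose a maximal set $t_1<\dots<t_n$ with mutual distances at least $1$. Then $n\le B/\varepsilon+1$. Put $t_0=0$ and $t_{n+1}=(r+1)T$. Pass to a subsequence along which:

* $n$ is constant;
* each $\gamma_T(t_j)$ converges;
* each $t_{j+1}-t_j$ is either bounded or tends to infinity.

Call $[t_j+1,t_{j+1}-1]$ a *stay* if its length tends to infinity. The complement of the stays has bounded total length. By maximality, $\gamma_T$ avoids $Y$ during a stay, so it remains in a single $N_\lambda$. Call $\lambda$ the *label* of the stay. After passing to a further subsequence, the labels do not depend on $T$.

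*The labels strictly increase.* Consider consecutive stays with labels $\lambda$ and $\mu$, the first ending at $t_j-1$. The second begins within bounded time of $t_j$. The orbits $\gamma_T(t_j+\cdot)$ converge, uniformly on compact intervals, to an orbit through a point of $Y$. This orbit has total energy at most $B$. It lies in $N_\lambda$ for $t\le-1$ and in $N_\mu$ for all large $t$.

An orbit of finite energy accumulates only on $S$ as $t\to\pm\infty$, because the unit-time segment starting at an accumulation point has energy zero. Hence $S_\lambda\to S_\mu$, and so $\lambda<\mu$.

*Counting.* Fix a large $T$ in the subsequence. For each $0\le i\le r$, the interval $(iT,(i+1)T)$ meets a stay. Choose one, and let $\lambda_i\in\{1,\dots,r\}$ be its label. If $r=0$, this is already a contradiction.

Otherwise let $i$ be the least index with $\lambda_i\le i$. It exists because $\lambda_r\le r$, and it is at least $1$. Then
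$$i\le\lambda_{i-1}\le\lambda_i\le i.$$
The stays chosen on the two sides of $iT$ both have label $i$, so they coincide. This stay contains $iT$. Hence $\gamma_T(iT)\in N_i$, a contradiction. ∎

### Step 4. Conclusion

Suppose that $S$ is covered by $n\le k-2$ nonempty closed sets, each null-homotopic in $S$. Each of these sets lies in one component of $S$, so there are finitely many components $S_1,\dots,S_r$. Since there is no homoclinic cycle, we can number them as in Lemma 2. Let $n_i\ge1$ be the number of covering sets in $S_i$.

Cut the ordered list $u_1,\dots,u_k$ into $r+2$ consecutive nonempty blocks of lengths
$$1,\ n_1,\ \dots,\ n_r,\ k-1-n.$$
Let $w_i\in H^*(X;E_{b_i})$, $0\le i\le r+1$, be the products of the blocks. By (3), we have $|b_i\cdots b_{r+1}|<1$ for $i\ge1$.

For $1\le i\le r$, the class $w_i$ vanishes on an open neighbourhood of $S_i$, by the following classical argument. Let $A$ be one of the covering sets. The identity, the null-homotopy of $A$, and a constant map together define a map
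$$(X\times0)\cup(A\times[0,1])\cup(X\times1)\to X.$$
Since $X$ is an absolute neighbourhood retract, this map extends over $U\times[0,1]$ for some open $U\supset A$. So $U$ is null-homotopic in $X$, and every class of positive degree with local coefficients vanishes on $U$. By the relative cup product, a product of $n_i$ such classes vanishes on a union of $n_i$ such open sets.

Choose disjoint compact neighbourhoods $N_i$ of the $S_i$ inside these open sets, and put $N_0=N_{r+1}=\emptyset$. Lemma 1, with $m=r+1$, now contradicts Lemma 2. Hence $\operatorname{cat}S\ge k-1$. ∎

## 3. Proof of Theorem B

### A surface with one zero

Remove the origin from the torus $\mathbb C/(\mathbb Z+i\mathbb Z)$. Take the three-sheeted covering in which the two free generators of the fundamental group act by the transpositions $(12)$ and $(13)$. Their commutator is a 3-cycle, so the covering is connected and has one puncture.

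Fill in the puncture with a point $p$. This gives a closed oriented surface $\Sigma$ with $\chi(\Sigma)=-2$. Its projection to the torus is $w\mapsto w^3$ in a coordinate $w$ at $p$.

Let $\eta$ be the pullback of $dx$. It has integral periods, and $p$ is its only zero. A lift of the horizontal segment $[0,1]$ runs from $p$ to $p$, and near each end it is radial in the coordinate $w$. So it has a smooth parametrization $\ell:[-1,1]\to\Sigma$ with
$$\ell(\pm1)=p,\qquad \eta(\ell')>0\ \text{ on }(-1,1).$$

For the bundles defined by $[\eta]$, the Euler characteristic gives $\dim H^1(\Sigma;E_2)\ge2$. By Poincaré duality there are classes
$$
u\in H^1(\Sigma;E_2),\qquad v\in H^1(\Sigma;E_{1/2}),\qquad u\cup v\ne0. \tag{5}
$$
Neither $2$ nor $1/2$ is a Dirichlet unit.

### Part 1: the counterexample

Let $X=\Sigma\times\mathbb R/2\pi\mathbb Z$, and let $\xi$ be the pullback of $[\eta]$. The bundles $E_a$ on $X$ are pulled back from $\Sigma$. By (5) and the Künneth formula, $u\cup v\cup[d\theta]\ne0$. Since $\dim X=3$, we get $\operatorname{cl}(\xi)=3$.

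Put $\delta(\theta)=\ell(\cos\theta)$. The form $\delta^*\eta$ on the circle is exact, because it is pulled back from an interval. It vanishes exactly at $0$ and $\pi$. Therefore
$$\omega=\mathrm{pr}_1^*\eta-\mathrm{pr}_2^*\delta^*\eta$$
represents $\xi$ and has exactly two zeros, $(p,0)$ and $(p,\pi)$. They are the endpoints of the smoothly embedded arc
$$A=\{(\delta(\theta),\theta):0\le\theta\le\pi\},$$
and $\omega$ pulls back to zero on $A$. We now collapse this arc.

A tubular neighbourhood of a slightly longer open arc gives a chart $\mathbb R^3$ in which $A=[-1,1]\times\{(0,0)\}$. In this chart $\omega=dF$, with $F|_A=0$.

Choose smooth functions $\alpha,\beta$ on $(0,\infty)$ with positive derivatives such that
$$\alpha(\rho)=1+e^{-1/\rho},\qquad\beta(\rho)=e^{-1/\rho}\qquad\text{for small }\rho,$$
and $\alpha(\rho)=\beta(\rho)=\rho$ for large $\rho$. For $\rho>0$ and $s\in S^2$, set
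$$\Theta(\rho s)=\big(\alpha(\rho)s_1,\ \beta(\rho)s_2,\ \beta(\rho)s_3\big).$$
This map is the identity outside a bounded set, and it is a diffeomorphism $\mathbb R^3\setminus\{0\}\to\mathbb R^3\setminus A$. To see this, fix $y\notin A$. The function
$$\rho\mapsto \frac{y_1^2}{\alpha(\rho)^2}+\frac{y_2^2+y_3^2}{\beta(\rho)^2}$$
has negative derivative, exceeds $1$ for small $\rho$, and tends to $0$ at infinity. It therefore takes the value $1$ at a unique $\rho$, which depends smoothly on $y$.

The function $F\circ\Theta$ has no critical points on $\mathbb R^3\setminus\{0\}$. Since $F(s_1,0,0)=0$, for small $\rho$ we have
$$
F(\Theta(\rho s))=F\big((s_1,0,0)+e^{-1/\rho}s\big)=e^{-1/\rho}H(e^{-1/\rho},s),
$$
with $H$ smooth on $\mathbb R\times S^2$. Each partial derivative of this function, of any order, is $O(\rho^{-M}e^{-1/\rho})$ for some $M$. So $F\circ\Theta$ extends smoothly over the origin, where it has a critical point.

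The difference $F\circ\Theta-F$ has compact support in the chart, and we extend it by zero. Then
$$\omega'=\omega+d(F\circ\Theta-F)$$
is a smooth closed form in the class $\xi$ with exactly one zero. Its zero set has category $1$, whereas $\operatorname{cl}(\xi)-1=2$. ∎

### Part 2: sharpness

Lift the constant field $\partial_x+\sqrt2\,\partial_y$ to $\Sigma\setminus\{p\}$. Multiply it by a smooth positive function that equals $(w\bar w)^2$ near $p$. Near $p$ the result is a constant multiple of $\bar w^2$, so it extends to a smooth gradient-like field $W$ for $\eta$. This field has no homoclinic orbit, because a line of irrational slope contains at most one lattice point.

Let $h$ be a Morse function on $\mathbb{CP}^m$ with $m+1$ critical points. On $\Sigma\times\mathbb{CP}^m$, the form $\eta+dh$ has $m+1$ zeros and the gradient-like field $W+\nabla h$. A nonconstant orbit joining zeros must have constant $\Sigma$-component, so $h$ strictly increases along it. Hence there is no homoclinic cycle.

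The classes in (5), together with $m$ copies of the generator of $H^2(\mathbb{CP}^m)$, show that $\operatorname{cl}(\xi)\ge m+2$. Theorem A gives the reverse inequality. ∎

### Where the original proof fails

Lemma 5 of [1] concerns a chain map $C\to D$ of finitely generated free complexes over $P=\mathbb Z[\tau]$. It claims that surjectivity on $H_q$ at $\tau=0$ implies surjectivity at $\tau=a$ whenever $a^{-1}$ is not an algebraic integer.

Take $C=(P\xrightarrow{\tau}P)$ in degrees $q$ and $q-1$, take $D=P$ in degree $q$, and let the chain map be the identity in degree $q$. At $\tau=0$ the induced map on $H_q$ is an isomorphism. At $\tau=2$ it is $0\to\mathbb C$. So the lemma is false.

## 4. Real classes

In [1, §1.6] the cup-length is extended to real classes as follows. For integral $\xi$ and real $\lambda\ne0$, one sets $\operatorname{cl}(\lambda\xi)=\operatorname{cl}(\xi)$. For a class $\xi$ of higher rank, $\operatorname{cl}(\xi)$ is the largest $k$ such that $\xi$ is a limit of rank-one classes $\xi_\nu$ that vanish on $\ker\xi\subset H_1(X;\mathbb Z)$ and have $\operatorname{cl}(\xi_\nu)\ge k$.

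**Corollary.** *Inequality (2) holds for a closed 1-form $\omega$ in any real class $\xi$, provided $\omega$ has a gradient-like field $V$ with no homoclinic cycle.*

*Proof.* For real multiples of integral classes, rescale $\omega$ by a positive constant and apply Theorem A.

In general, we may assume that $S$ is covered by finitely many closed sets $A_j$, each null-homotopic in $S$. We first show that $\omega$ is exact near $S$.

As in Step 4, extend the null-homotopy of $A_j$ to a null-homotopy in $X$ of an open neighbourhood $U_j$. Integrating $\omega$ along its tracks gives a primitive $f_j$ on $U_j$. By Sard's theorem, local primitives of $\omega$ are constant along continuous paths in $S$. Hence $f_j|_{A_j}=0$.

The difference $f_j-f_l$ is locally constant on $U_j\cap U_l$, so it vanishes near $A_j\cap A_l$. By compactness, after shrinking the $U_j$ it vanishes on all of $U_j\cap U_l$. The $f_j$ then glue to a primitive on $U=\bigcup U_j$.

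Every loop in $U$ therefore lies in $\ker\xi$. So every class that vanishes on $\ker\xi$ is exact on $U$ and has a representative vanishing near $S$. Choose such representatives for a basis of the space of these classes.

Adding small linear combinations of them to $\omega$ gives representatives $\omega_\nu$ of $\xi_\nu$. These converge uniformly to $\omega$ and equal $\omega$ on a fixed neighbourhood of $S$. For large $\nu$ we have $\omega_\nu(V)>0$ off $S$. Thus $\omega_\nu$ has zero set $S$ and gradient-like field $V$. The rank-one case gives
$$\operatorname{cat}S\ge\operatorname{cl}(\xi_\nu)-1\ge\operatorname{cl}(\xi)-1.\qquad∎$$

## References

1. M. Farber, *Lusternik–Schnirelman theory for closed 1-forms*, arXiv:math/9811113; Comment. Math. Helv. 75 (2000), 156–170. Definitions and numbering here follow the arXiv version.
2. M. Farber, *Zeros of closed 1-forms, homoclinic orbits and Lusternik–Schnirelman theory*, Topol. Methods Nonlinear Anal. 19 (2002), 123–152; arXiv:math/0106046.
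3. M. Farber, *Lusternik–Schnirelman theory and dynamics*, Contemp. Math. 316 (2002), 95–111; arXiv:math/0204149.
4. M. Farber and D. Schütz, *Cohomological estimates for* $\operatorname{cat}(X,\xi)$, Geom. Topol. 11 (2007), 1255–1288.
5. M. Farber and D. Schütz, *Homological category weights and estimates for* $\operatorname{cat}^1(X,\xi)$, J. Eur. Math. Soc. 10 (2008), 243–266.
6. J. Latschev, *Flows with Lyapunov one-forms and a generalization of Farber's theorem on homoclinic cycles*, Int. Math. Res. Not. 2004, no. 5, 239–247.
7. F. Takens, *The minimal number of critical points of a function on a compact manifold and the Lusternik–Schnirelman category*, Invent. Math. 6 (1968), 197–244.
8. H. Hofer, *Lusternik–Schnirelman-theory for Lagrangian intersections*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988), 465–499.
9. A. Floer, *Cuplength estimates on Lagrangian intersections*, Comm. Pure Appl. Math. 42 (1989), 335–356.
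10. P. Albers and D. Hein, *Cuplength estimates in Morse cohomology*, arXiv:1310.5080.
11. R. Bieri and J. R. J. Groves, *The geometry of the set of characters induced by valuations*, J. Reine Angew. Math. 347 (1984), 168–195.
12. S. Papadima and A. Suciu, *Bieri–Neumann–Strebel–Renz invariants and homology jumping loci*, Proc. London Math. Soc. 100 (2010), 795–834.
13. S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
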